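\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\hf}{\frac12}
\newcommand{\tphi}[3]{\,{}_{2}\varphi_{1}\!\left(\genfrac{.}{.}{0pt}{}{#1}{#2}\,;q,#3\right)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator*{\Res}{Res}

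\begin{document}
\title[The Al-Salam--Chihara moment problem]{A short proof of Groenevelt's solution to the Al-Salam--Chihara moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groenevelt solved the indeterminate moment problem for the $q^{-1}$-Al-Salam--Chihara polynomials by showing that a $q$-analog of the Jacobi function transform is unitary. We prove his theorem with two contour integrals and the Weierstrass approximation theorem. The proof uses no spectral theory and no transformation formulas for $q$-hypergeometric series.
\end{abstract}

\maketitle

\section{Introduction}
The polynomials of Al-Salam and Chihara \cite{ASC} in a base larger than $1$ can have more than one orthogonality measure. Askey and Ismail \cite{AI} determined when this happens, and Chihara and Ismail \cite{CI} computed the Nevanlinna parametrization under conditions on the parameters. Explicit measures for the symmetric subfamily are due to Christiansen and Ismail \cite{ChrI} and to Christiansen and Koelink \cite{CK}. Groenevelt \cite{Gr} found an explicit measure $\nu$ in the non-symmetric case as well. His main theorem, \cite[Theorem 6.2]{Gr}, says that a certain integral transform $\mathcal F$ is unitary. Equivalently, the polynomials together with an explicit family of $q$-hypergeometric functions form an orthogonal basis of the $L^2$-space of $\nu$.

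The only proof we know is the one in \cite{Gr}. It follows the treatment of the big $q$-Jacobi function transform by Koelink and Stokman \cite{KS}; see Kakehi \cite{Ka} and Koelink \cite{Ko} for related transforms. The eigenfunctions of a $q$-difference operator $L$ are connected by means of two three-term transformation formulas and the addition formula for $\te$-functions. A self-adjoint realization of $L$ is constructed, and its spectral measure is computed from the resolvent, separately on $(-2,2)$, at $\pm2$, and on the rest of $\R$. Finally, surjectivity of $\mathcal F$ is proved by comparing truncated inner products with the Dirichlet kernel.

We keep the operator, the eigenfunctions, the Casorati determinant and the Green kernel of \cite{Gr}, \cite{KS}, but we use no results from these papers. The three steps above are replaced as follows.
\begin{enumerate}[(1)]
\item The kernel of $\mathcal F$ is a single contour integral, with an integrand of the type considered by Askey and Roy \cite{AR}. The boundary condition holds automatically, and the $c$-function is one residue, so it appears at once as a product.
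\item The orthogonality relations come from the residue theorem on an annulus $r<|\la|<1$. Integrating a Green kernel along a contour is the classical method of Titchmarsh \cite{Ti}, see also \cite[\S5.1.4]{Ra}. Here the poles accumulate at $0$, and the inner circle passes between them. We avoid all estimates near the poles by inserting the factor $1-r^2/\la^2$. This device is borrowed from Newman's proof of the prime number theorem \cite{Ne}. It also occurs in Carleman's formula, and Arendt and Batty \cite{AB} applied it to resolvents.
\item The range of $\mathcal F$ contains the polynomials and the indicator function of every mass point. Surjectivity then follows from the Weierstrass approximation theorem.
\end{enumerate}
The only summation formula we need is the nonterminating $q$-Vandermonde sum, which fixes a normalization. All parameter values of \cite[Theorem 6.2]{Gr} are covered.

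Section \ref{sec:prelim} fixes the notation for $q$-series and for the polynomials. Section \ref{sec:L} introduces $L$ and its Green formula. The integral representation of the eigenfunctions is proved in Section \ref{sec:eigen}. In Section \ref{sec:green} we find the residues of the Green kernel and its behavior near $\la=0$. The main theorem is stated and proved in Section \ref{sec:transform}.

\subsection{Notations and conventions}
We fix $0<q<1$ and write $\N=\{0,1,2,\ldots\}$, $\T=\{\la\in\C : |\la|=1\}$ and $\mu(\la)=\la+\la^{-1}$. Circles are positively oriented unless stated otherwise.

\section{Preliminaries} \label{sec:prelim}
This section lists the few standard formulas that we use. The notation is that of Gasper and Rahman \cite{GR}.

\subsection{$q$-Hypergeometric functions}
Put $(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j)$ for $n\in\N\cup\{\infty\}$, and $\te(x;q)=(x;q)_\infty(q/x;q)_\infty$. Several arguments before the semicolon denote a product. Directly from the definition,
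\begin{equation} \label{eq:theta}
\te(xq^k;q)=(-x)^{-k}q^{-\hf k(k-1)}\te(x;q)\quad (k\in\Z),\qquad \te(x^2;q^2)=\te(x,-x;q),
\end{equation}
and $\te(qx^2;q^2)$ is invariant under $x\mapsto 1/x$, as is $\te(-qx^2;q^2)$. For $|x|<1$ let
\[
\tphi{A,B}{C}{x}=\sum_{k=0}^\infty\frac{(A,B;q)_k}{(q,C;q)_k}x^k .
\]
The nonterminating $q$-Vandermonde sum \cite[(II.23)]{GR} states that, if no denominator vanishes,
\begin{equation} \label{eq:vandermonde}
\begin{split}
\tphi{A,B}{C}{q}+\frac{(q/C,A,B;q)_\infty}{(C/q,Aq/C,Bq/C;q)_\infty}&\tphi{Aq/C,Bq/C}{q^2/C}{q}\\
&=\frac{(q/C,ABq/C;q)_\infty}{(Aq/C,Bq/C;q)_\infty}.
\end{split}
\end{equation}

\subsection{Al-Salam--Chihara polynomials}
As in \cite{Gr}, the parameters $a$ and $s$ satisfy
\[
a\in\R,\quad 0<a^2<1,\qquad\text{and}\qquad s\in\T\setminus\{\pm1\}\quad\text{or}\quad s\in\R,\ q<s^2<1 .
\]
In particular $q^{\hf}<|s^{\pm1}|<q^{-\hf}$. The $q^{-1}$-Al-Salam--Chihara polynomials $P_n(\la)=P_n(\la;s/a,1/as;q^{-1})$ are determined by $P_{-1}=0$, $P_0=1$ and
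\begin{equation} \label{eq:recurrence}
\mu(\la)P_n=(1-a^{-2}q^{-n})P_{n+1}+a^{-1}(s+s^{-1})q^{-n}P_n+(1-q^{-n})P_{n-1}.
\end{equation}
Thus $P_n$ is a polynomial in $\mu(\la)$ of degree exactly $n$.

\section{The difference operator $L$} \label{sec:L}
In this section we introduce $L$ and prove its Green formula. We apply $L$ pointwise to arbitrary functions, so no domain has to be chosen.

Let $I^-=-q^\N$, $I^+=q^\Z$ and $I=I^-\cup I^+$. For $f:I\to\C$ put
\[
(Lf)(x)=\frac{(1+x)f(x/q)-(s+s^{-1})f(x)+(1+a^2x)f(qx)}{ax},\qquad x\in I,
\]
where the first term is absent for $x=-1$. The coefficients of $L$ are real. Let
\[
w(x)=\frac{(-qx;q)_\infty}{(-a^2x;q)_\infty},\qquad m(x)=(1-q)|x|w(x),\qquad p(x)=\frac{1-q}{a}\frac{(-qx;q)_\infty}{(-qa^2x;q)_\infty}.
\]
Then $m>0$ on $I$, and $\mathcal L^2$ is the Hilbert space with inner product $\langle f,g\rangle=\sum_{x\in I}f(x)\overline{g(x)}m(x)$. This sum is the Jackson integral $\int_{-1}^{\infty(1)}f\overline g\,w\,d_qx$. From \eqref{eq:theta} we get, as $n\to\infty$,
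\begin{equation} \label{eq:K}
p(q^{-n})\sim Ka^{1-2n},\qquad m(q^{-n})\sim Ka^{-2n},\qquad K=(1-q)\frac{\te(-1;q)}{\te(-a^2;q)}>0.
\end{equation}
The coefficients of $f(x/q)$ and $f(qx)$ in $\sgn(x)m(x)(Lf)(x)$ are $p(x/q)$ and $p(x)$. Hence the Casorati determinant
\[
D(f,g)(x)=p(x)\big(f(x)g(qx)-f(qx)g(x)\big)
\]
satisfies
\begin{equation} \label{eq:lagrange}
\sgn(x)m(x)\big((Lf)g-f(Lg)\big)(x)=D(f,g)(x/q)-D(f,g)(x),\qquad x\in I,
\end{equation}
where $D(f,g)(-1/q)=0$.

\begin{Def} \label{def:matched}
A function $f:I\to\C$ is \emph{matched} if there are constants $A_f,B_f$ such that, for both signs,
\[
f(\pm q^n)=A_fs^{-n}+B_fs^n+\mathcal O(q^{n/2}),\qquad n\to\infty .
\]
\end{Def}

If $f$ is matched, then so is $\overline f$, and $\sum_{|x|\le1}|f(x)|^2m(x)<\infty$. Since $q^{n/2}s^{\pm n}\to0$, matched functions $f$ and $g$ satisfy
\begin{equation} \label{eq:Dzero}
\lim_{n\to\infty}D(f,g)(\pm q^n)=a^{-1}(1-q)(s-s^{-1})(A_fB_g-B_fA_g).
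\end{equation}
Write $I_N=\{x\in I: q^N\le|x|\le q^{-N}\}$.

\begin{lemma} \label{lem:green}
Let $f$ and $g$ be matched, with $f(q^{-n})=o(|a|^n)$ and $g(q^{-n})=\mathcal O(|a|^n)$ as $n\to\infty$. Then
\[
\lim_{N\to\infty}\sum_{x\in I_N}\big((Lf)g-f(Lg)\big)(x)\,m(x)=0 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:lagrange} the sum equals $D(f,g)(-q^N)-D(f,g)(q^N)+D(f,g)(q^{-N-1})$. The first two terms cancel in the limit by \eqref{eq:Dzero}, and the third tends to $0$ by \eqref{eq:K}.
\end{proof}

\section{Eigenfunctions of $L$} \label{sec:eigen}
In this section we define the kernel $\phi_\la$ of the transform and write it as a contour integral. Its behavior at both ends of $I$ is then read off from the integral.

Let $\la\in\C^*$. By a \emph{solution} on $I$, $I^+$ or $I^-$ we mean a function on that set satisfying $Lf=\mu(\la)f$ at every point except possibly $-1$. The solutions on $I^+$ form a two-dimensional space, and so do those on $I^-$. For $t\in\C^*$ the function $f(\pm q^n)=t^{-n}$ satisfies
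\begin{equation} \label{eq:symbol}
ax\big((L-\mu(\la))f\big)(x)=\big(\al(t)+x\be(t)\big)f(x),\qquad x\in I,
\end{equation}
where
\[
\al(t)=t^{-1}(1-st)(1-t/s),\qquad \be(t)=t^{-1}(t-a\la)(t-a/\la).
\]
So a series $f(x)=\tau^{-n}\sum_kA_kx^k$, with $x=\pm q^n$, solves the equation where it converges, provided that $\al(\tau q^{-k})A_k+\be(\tau q^{1-k})A_{k-1}=0$ for all $k\in\Z$. The choices $\tau=s^{\pm1}$, $k\ge0$, give $\psi_\la(x;s)$ and $\psi_\la(x;1/s)$, where
\[
\psi_\la(x;s)=s^{-n}\tphi{a\la/s,\,a/\la s}{q/s^2}{-qx},\qquad x=\pm q^n,\ n\in\N .
\]
The recurrence extends both functions to solutions on $I$. They are matched, with $(A_f,B_f)=(1,0)$ and $(0,1)$. Let $V_\la$ be their span.

\begin{lemma} \label{lem:V}
\begin{enumerate}[(i)]
\item If $f,g\in V_\la$, then $D(f,g)$ is constant on $I$.
\item Each solution on $I^+$ or on $I^-$ extends uniquely to an element of $V_\la$.
\item If such a solution equals $As^{-n}+Bs^n+\mathcal O(q^{n/2})$ at $|x|=q^n$ as $n\to\infty$, then its extension is $A\psi_\la(\cdot;s)+B\psi_\la(\cdot;1/s)$.
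\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:lagrange}, $D(f,g)$ is constant on $I^+$ and on $I^-$, and by \eqref{eq:Dzero} the two constants agree. In particular
\[
D\big(\psi_\la(\cdot;s),\psi_\la(\cdot;1/s)\big)=a^{-1}(1-q)(s-s^{-1})\neq0,
\]
which gives (ii). Finally, $As^{-n}+Bs^n=\mathcal O(q^{n/2})$ forces $A=B=0$, which gives (iii).
\end{proof}

For $\la^2\notin q^{-1-\N}$ the choice $\tau=a\la$, $k\le0$, gives
\[
\Psi_\la(x)=(a\la)^{-n}\tphi{as\la,\,a\la/s}{q\la^2}{-\frac{q}{a^2x}},\qquad x=q^n>q/a^2 .
\]
We extend $\Psi_\la$ to $I^+$ by the recurrence, and then to an element of $V_\la$. Its coordinates in $V_\la$ are quotients of Casorati determinants on $I^+$. So for every $x\in I$ the value $\Psi_\la(x)$ is holomorphic in $\la$ and jointly continuous in $(a,\la)$. We have $\Psi_\la(q^{-n})\sim(a\la)^n$ as $n\to\infty$. By \eqref{eq:K} it follows that $\Psi_\la\in\mathcal L^2$ for $0<|\la|<1$, and that
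\begin{equation} \label{eq:DPsi}
D(\Psi_{1/\la},\Psi_\la)=K(\la^{-1}-\la),\qquad \la^2\notin q^\Z .
\end{equation}

\begin{Def} \label{def:phi}
The function $\phi_\la\in V_\la$ is
\[
\phi_\la=d(\la;s)\psi_\la(\cdot;s)+d(\la;1/s)\psi_\la(\cdot;1/s),\qquad d(\la;s)=\frac{(as\la,as/\la;q)_\infty}{(a^2,s^2;q)_\infty}.
\]
\end{Def}

The value $\phi_\la(x)$ is holomorphic in $\la\in\C^*$ and invariant under $\la\mapsto1/\la$ and under $s\mapsto1/s$. Hence it is real if $\mu(\la)$ is real. The sum \eqref{eq:vandermonde} with $(A,B,C)=(a\la/s,a/\la s,q/s^2)$ says that $\phi_\la(-1)=1$.

For $\la\in\T\setminus\{\pm1\}$ and $\eps=\pm1$ put
\[
F_\eps(t)=\frac{\te(\eps qt^2;q^2)}{(st,t/s,a\la/t,a/\la t;q)_\infty},\qquad
M_\eps=\frac{(q,as\la,as/\la,a\la/s,a/\la s;q)_\infty}{(a^2;q)_\infty\,\te(\eps qs^2;q^2)} .
\]
The poles of $F_\eps$ in $\C^*$ lie in $X=a\la^{\pm1}q^\N$ and $Y=s^{\pm1}q^{-\N}$. These sets are disjoint: for $s\in\T$ compare absolute values, and for $s\in\R$ note that $X$ has no real points. Let $\mathcal C$ consist of the circle $|t|=q^{-\hf}$ and two small negatively oriented circles around $s$ and $1/s$. Then $\mathcal C$ has winding number $1$ around $0$ and the points of $X$, and winding number $0$ around the points of $Y$.

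\begin{lemma} \label{lem:integral}
For $\la\in\T\setminus\{\pm1\}$ and $\eps q^n\in I$,
\[
\phi_\la(\eps q^n)=\frac{M_\eps}{2\pi i}\int_{\mathcal C}F_\eps(t)\,t^{-n}\,\frac{dt}{t}.
\]
Moreover, $L\phi_\la=\mu(\la)\phi_\la$ at every point of $I$, including $-1$.
\end{lemma}
\begin{proof}
Call the right-hand side $f(\eps q^n)$. By \eqref{eq:theta} we have $\eps\be(qt)F_\eps(qt)=-\al(t)F_\eps(t)$. Apply \eqref{eq:symbol} under the integral sign, and replace $t$ by $qt$ in the term containing $\be$. For $x=\eps q^n\in I$ this gives
\[
ax\big((L-\mu(\la))f\big)(x)=\frac{M_\eps}{2\pi i}\Big(\int_{\mathcal C}-\int_{q^{-1}\mathcal C}\Big)\al(t)F_\eps(t)\,t^{-n}\,\frac{dt}{t}.
\]
The factor $\al$ cancels the poles at $s^{\pm1}$, so the singularities of the integrand lie in $\{0\}\cup X\cup q^{-1}Y$. The cycles $\mathcal C$ and $q^{-1}\mathcal C$ have the same winding number around each of these points. Hence $Lf=\mu(\la)f$ on $I$.

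In the integral defining $f$, the small circles around $s$ and $1/s$ contribute $d(\la;s)s^{-n}$ and $d(\la;1/s)s^n$, and the large circle contributes $\mathcal O(q^{n/2})$. So $f=\phi_\la$ by Lemma \ref{lem:V}(iii).
\end{proof}

\begin{prop} \label{prop:phi}
For all $\la\in\C^*$ we have $L\phi_\la=\mu(\la)\phi_\la$ on $I$, and $\phi_\la(-q^n)=a^{-n}P_n(\la)$ for $n\in\N$. For $\la^2\notin q^\Z$ we have, on $I$,
\begin{equation} \label{eq:cexp}
\phi_\la=c(\la)\Psi_\la+c(1/\la)\Psi_{1/\la},\qquad
c(\la)=\frac{(as/\la,a/\la s;q)_\infty\,\te(qa^2\la^2;q^2)}{(a^2,\la^{-2};q)_\infty\,\te(qs^2;q^2)},
\end{equation}
and $D(\phi_\la,\Psi_\la)=K(\la^{-1}-\la)\,c(1/\la)$.
\end{prop}
\begin{proof}
By analytic continuation we may assume $\la\in\T\setminus\{\pm1\}$. The eigenvalue equation holds by Lemma \ref{lem:integral}. On $I^-$ it is the recurrence \eqref{eq:recurrence} for $a^n\phi_\la(-q^n)$, and $\phi_\la(-1)=1$.

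Now take $\eps=1$ in Lemma \ref{lem:integral} and replace $\mathcal C$ by the circle $|t|=|a|q^{\hf}$. This picks up the residues at $t=a\la^{\pm1}$, and gives
\[
\phi_\la(q^{-n})=c(\la)(a\la)^n+c(1/\la)(a/\la)^n+\mathcal O(|a|^nq^{n/2}),\qquad n\to\infty .
\]
By \eqref{eq:DPsi} the functions $\Psi_{\la^{\pm1}}$ form a basis of $V_\la$, so \eqref{eq:cexp} follows by comparing asymptotics. The last formula follows from \eqref{eq:DPsi} and \eqref{eq:cexp}.
\end{proof}

\section{The Green kernel} \label{sec:green}
In this section we prepare the contour integration. We need the residues of the Green kernel in the unit disc, and one estimate on small circles.

We define the Green kernel, in a convenient normalization, by
\[
G_\la(x,y)=G_\la(y,x)=\frac{\phi_\la(x)\Psi_\la(y)}{K\,c(1/\la)},\qquad x,y\in I,\quad x\le y .
\]
The zeros of the numerator of $c(1/\la)$ in $0<|\la|\le1$ are found among the points $\pm aq^{k+\hf}$, $k\in\Z$, and $s/a$. The last point occurs only if $s$ is real and $q^{\hf}<|s|\le|a|$. In that case $|s/a|>q^{\hf}$, whereas the other zeros have $k\ge0$ and modulus less than $q^{\hf}$. So all these zeros are real and simple. A zero at $\pm1$ is cancelled by $(\la^2;q)_\infty$. Therefore $G_\la(x,y)$ is holomorphic in a neighborhood of $0<|\la|\le1$, apart from at most simple poles in
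\[
S=\Big(\{\pm aq^{k+\hf}:k\in\Z\}\cup\{s/a\}\Big)\cap\{|\la|<1\}\subseteq(-1,1).
\]
For $\ga=\pm aq^{k+\hf}\in S$ put
\begin{equation} \label{eq:W1}
\hat W(\ga)=\frac{(a^2;q)_\infty^2\,\te(qs^2;q^2)^2}{2(q^2;q^2)_\infty^2\,\te(-a^2;q)}\,
\frac{q^{-k-1}(1-\ga^2)}{(as\ga,a\ga/s,as/\ga,a/\ga s;q)_\infty},
\end{equation}
and, if $s/a\in S$, put
\begin{equation} \label{eq:W2}
\hat W(s/a)=\frac{(a^2,s^2/a^2;q)_\infty\,\te(qs^2;q^2)}{(q,s^2;q)_\infty\,\te(qa^4/s^2;q^2)} .
\end{equation}
These numbers are positive. In \eqref{eq:W1} the factors of the last denominator come in pairs $(1-sv)(1-v/s)$ with $v$ real. For $s\in\T$ each pair is positive. For $s\in\R$ we have $|as^{\pm1}\ga|<1$, and the remaining pairs have $|v|\in q^{\Z+\hf}$, so they are positive because $|s+s^{-1}|<q^{\hf}+q^{-\hf}$. In \eqref{eq:W2} both $\te$-functions have their argument in $(q^2,1)$.

\begin{lemma} \label{lem:residue}
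For $\ga\in S$ and $x\in I$,
\[
-\Res_{\la=\ga}\frac{\Psi_\la(x)}{\la\,c(1/\la)}=\hat W(\ga)\,\phi_\ga(x).
\]
In particular $\phi_\ga$ is a multiple of $\Psi_\ga$.
\end{lemma}
\begin{proof}
Suppose first that $\ga^2\notin q^\Z$, which is automatic for $\ga=s/a$. Then $\phi_\ga=c(\ga)\Psi_\ga$ by \eqref{eq:cexp}, so the claim is that
\begin{equation} \label{eq:Wres}
\hat W(\ga)=-\Res_{\la=\ga}\frac{1}{\la\,c(\la)c(1/\la)} .
\end{equation}
For $\ga=s/a$ this is immediate, since $c(s/a)=1$. For $\ga=\pm aq^{k+\hf}$ it follows from
\begin{align*}
\Res_{\la=\ga}\frac{1}{\la\,\te(qa^2/\la^2;q^2)}&=\frac{(-1)^kq^{k(k+1)}}{2(q^2;q^2)_\infty^2},\\
\frac{(\ga^2,\ga^{-2};q)_\infty}{\te(qa^2\ga^2;q^2)}&=\frac{(-1)^{k+1}q^{-(k+1)^2}(1-\ga^2)}{\te(-a^2;q)},
\end{align*}
both of which are consequences of \eqref{eq:theta}.

In the remaining case $\ga=\pm aq^{k+\hf}$ and $a^2\in q^\Z$. With $k$ and the sign fixed, both sides of the asserted identity are continuous in $a$, so it holds in this case too.
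\end{proof}

Let $e_y(x)=\de_{x,y}/m(y)$, so that $\langle f,e_y\rangle=f(y)$.

\begin{lemma} \label{lem:estimate}
For $x,y\in I$ there is a constant $C$ such that
\[
|\sin\vartheta|\,\big|G_\la(x,y)-e_y(x)\big|\le Cr
\]
for all non-real $\la=re^{i\vartheta}$ with $0<r\le\hf$.
\end{lemma}
\begin{proof}
Put $u=G_\la(\cdot,y)$. We first check that
\begin{equation} \label{eq:resolvent}
(\mu(\la)-L)u=(\la^{-1}-\la)\,e_y .
\end{equation}
At $x\neq y$ this is the eigenvalue equation for $\phi_\la$ or for $\Psi_\la$. At $x=y$, subtract from $u$ the multiple of $\phi_\la$ that agrees with it on $\{x\le y\}$. Only the right neighbor of $y$ then contributes, and the left-hand side equals $D(\phi_\la,\Psi_\la)/\big(Kc(1/\la)m(y)\big)$. Proposition \ref{prop:phi} now gives \eqref{eq:resolvent}.

Near $0$ the function $u$ coincides with one element of $V_\la$, so it is matched. Near $\infty$ it is a multiple of $\Psi_\la$. Hence $u\in\mathcal L^2$, and Lemma \ref{lem:green} applies to $u$ and $\overline u$. Together with \eqref{eq:resolvent} it yields
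\[
\Ima\mu(\la)\,\|u\|^2=\Ima\big((\la^{-1}-\la)\overline{u(y)}\big).
\]
Now $|\Ima\mu(\la)|=(r^{-1}-r)|\sin\vartheta|$, $|\la^{-1}-\la|\le r^{-1}+r$ and $|u(x)|\le m(x)^{-\hf}\|u\|$. Therefore
\[
|\sin\vartheta|\,|u(x)|\le2\big(m(x)m(y)\big)^{-\hf}\qquad\text{for all }x\in I .
\]
Finally, \eqref{eq:resolvent} can be rewritten as $u-e_y=\la Lu-\la^2(u+e_y)$. Since $(Lu)(x)$ is a fixed linear combination of at most three values of $u$, the lemma follows.
\end{proof}

\section{The integral transform} \label{sec:transform}
We are now ready to state and prove Groenevelt's theorem.

On $\T$ we have $c(1/\la)=\overline{c(\la)}$, and $|c|^{-2}$ is continuous. Define a positive measure $\nu$ on $\T\cup S$ by
\[
\int g\,d\nu=\frac{1}{4\pi iK}\int_\T\frac{g(\la)}{|c(\la)|^2}\frac{d\la}{\la}+\frac1K\sum_{\ga\in S}g(\ga)\hat W(\ga).
\]
Let $\mathcal H$ be the subspace of $L^2(\nu)$ of functions with $g(\la)=g(1/\la)$ almost everywhere on $\T$.

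\begin{Def}
For finitely supported $f:I\to\C$ and for $g\in\mathcal H$, put
\[
(\mathcal Ff)(\la)=\sum_{x\in I}f(x)\phi_\la(x)m(x),\qquad (\mathcal Gg)(x)=\int g(\la)\phi_\la(x)\,d\nu(\la).
\]
\end{Def}

\begin{theorem}[Groenevelt] \label{thm:main}
The map $\mathcal F$ has a unique extension to a unitary operator $\mathcal L^2\to\mathcal H$, and $\mathcal F^{-1}=\mathcal G$.
\end{theorem}

Since $\mathcal Fe_x=\phi_\bullet(x)$ and $\phi_\la(-q^n)=a^{-n}P_n(\la)$, this solves the moment problem.

\begin{cor}
The functions $\phi_\bullet(x)$, $x\in I$, form an orthogonal basis of $\mathcal H$ with squared norms $1/m(x)$. In particular,
\[
\int P_nP_{n'}\,d\nu=\de_{n,n'}\,\frac{a^{2n}\,(a^2q^n;q)_\infty}{(1-q)\,q^n\,(q^{n+1};q)_\infty},\qquad n,n'\in\N .
\]
\end{cor}

\begin{rem}
This is \cite[Theorem 6.2 and Corollary 6.3]{Gr}, with a few misprints in the arXiv version corrected. The product displayed there for $1/|c|^2$ should be inverted, and the squared norms lack the factor $1/(1-q)$. The minus sign in \eqref{eq:Wres} is missing there. The closed forms given there agree with \eqref{eq:W2} and, up to this sign, with \eqref{eq:W1}; positivity of $\nu$ forces the sign used here. For $a^2\in q^\Z$ the masses at $\pm aq^{k+\hf}$ must be understood as limits in $a$, and \eqref{eq:W1} gives these limits.
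\end{rem}

\begin{rem}
The theorem also holds for $s=\pm1$, where Definition \ref{def:phi} has a removable singularity in $s$. Replace the pair $s^{-n},s^n$ in Definition \ref{def:matched} by $s^n,ns^n$, and let $V_\la$ be spanned by $\psi_\la(\cdot;s)$ and $\partial_s\psi_\la(\cdot;s)$. Then $\phi_\la\in V_\la$, and \eqref{eq:Dzero} holds with another nonzero constant in front. Proposition \ref{prop:phi} persists by continuity in $s$, and the rest of the proof is unchanged.
\end{rem}

The proof of Theorem \ref{thm:main} starts with the orthogonality relations.

\begin{prop} \label{prop:orth}
For $x,y\in I$ we have $\phi_\bullet(x)\in\mathcal H$ and
\[
\int\phi_\la(x)\phi_\la(y)\,d\nu(\la)=\frac{\de_{x,y}}{m(y)} .
\]
\end{prop}
\begin{proof}
Let $0<r\le\hf$ with $\pm r\notin S$, and consider
\[
J(r)=\frac{1}{2\pi i}\int_{|\la|=r}\Big(1-\frac{r^2}{\la^2}\Big)G_\la(x,y)\,\frac{d\la}{\la}.
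\]
At $\la=re^{i\vartheta}$ the factor $1-r^2/\la^2$ has modulus $2|\sin\vartheta|$, and its mean over the circle is $1$. So Lemma \ref{lem:estimate} gives $J(r)=e_y(x)+\mathcal O(r)$.

Now move the contour to $\T$. There $G_\la+G_{1/\la}=\phi_\la(x)\phi_\la(y)/\big(K|c(\la)|^2\big)$ by \eqref{eq:cexp}, and the term with $r^2/\la^2$ contributes $\mathcal O(r^2)$. The residues are given by Lemma \ref{lem:residue}. Hence
\[
J(r)=\int_\T\phi_\la(x)\phi_\la(y)\,d\nu(\la)+\frac1K\sum_{\ga\in S,\ |\ga|>r}\Big(1-\frac{r^2}{\ga^2}\Big)\phi_\ga(x)\phi_\ga(y)\hat W(\ga)+\mathcal O(r^2).
\]
Let $r\downarrow0$. For $x=y$ the terms of the sum are nonnegative and increase, so monotone convergence gives the result, and in particular $\phi_\bullet(x)\in\mathcal H$. For $x\ne y$ we can then use dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $e_x$ form an orthogonal basis of $\mathcal L^2$, and $\mathcal Fe_x=\phi_\bullet(x)$. By Proposition \ref{prop:orth}, $\mathcal F$ extends uniquely to an isometry $\mathcal L^2\to\mathcal H$, and
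\[
(\mathcal G\mathcal Ff)(x)=\langle\mathcal Ff,\mathcal Fe_x\rangle_{\mathcal H}=\langle f,e_x\rangle=f(x).
\]
It remains to show that any $g\in\mathcal H$ orthogonal to the range of $\mathcal F$ is zero.

Let $\ga\in S$. By Lemma \ref{lem:residue}, $\phi_\ga\in\mathcal L^2$ and $\phi_\ga(q^{-n})=o(|a|^n)$. For $\la\in\T\cup S$ with $\la\neq\ga,\pm1$ we have $\mu(\la)\neq\mu(\ga)$, and $\phi_\la(q^{-n})=\mathcal O(|a|^n)$ by \eqref{eq:cexp} or Lemma \ref{lem:residue}. So Lemma \ref{lem:green} gives
\[
\lim_{N\to\infty}\sum_{x\in I_N}\phi_\ga(x)\phi_\la(x)m(x)=0 .
\]
As functions of $\la$ these sums converge to $\mathcal F\phi_\ga$ in $\mathcal H$. Hence $\mathcal F\phi_\ga$ is a multiple of the indicator function of $\{\ga\}$, and it is nonzero because $\phi_\ga(-1)=1$. Therefore $g(\ga)=0$.

Thus $g$ is supported on $\T$, where it is a function of $\mu(\la)\in[-2,2]$. It is orthogonal to $\mathcal Fe_{-q^n}=a^{-n}P_n$ for every $n\in\N$, hence to all polynomials in $\mu(\la)$. By the Weierstrass approximation theorem these are dense in the $L^2$-space of any finite measure on $[-2,2]$. So $g=0$.
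\end{proof}

\end{document}
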